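# Sharp oracle inequalities at the iterated-logarithm rate for monotone, convex and spline regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec and Tsybakov proved oracle inequalities with leading constant one and remainder $k\log(en/k)$ for sequences with $k$ constant or linear pieces. We keep the constant one and reduce the remainder to $k\log\log(16n/k)$, plus a logarithmic charge for sign changes only. The result holds for every spline order and every design. For equispaced designs it is minimax optimal and attainable in polynomial time. We also answer two questions of Gao, Han and Zhang: their penalized isotonic estimator satisfies a sharp oracle inequality, and under Gaussian noise the same inequality is attainable without knowing the variance.

## 1. Setting and previous results

We observe $y=\mu+\xi$, where $\mu\in\mathbb R^n$ is arbitrary. Unless stated otherwise, the $\xi_i$ are independent and $\mathbb Ee^{a\xi_i}\le e^{a^2\sigma^2/2}$ for all real $a$. The norm $\|\cdot\|$ is the unnormalized Euclidean norm.

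Fix an order $1\le r<n$ and design points $x_1<\dots<x_n$. Let $(Du)_i$ be the $r$-th divided difference of $u$ on the *window* $\{i,\dots,i+r\}$. We use the following notation.

- An index $i$ is a *knot* of $u$ if $(Du)_i\ne0$, and $k(u)$ is the number of knots.
- $s(u)$ is the number of sign changes of $Du$, ignoring zeros.
- $K=\{u:Du\ge0\}$ and $K_k=\{u\in K:k(u)\le k\}$.

Thus $K$ is the monotone cone for $r=1$ and the cone of convex sequences for $r=2$, and $u$ has $k(u)+1$ pieces. Put
$$\ell(x)=x\log\log(16n/x),\qquad L(x)=x\log(en/x),\qquad \ell(0)=L(0)=0.$$
On $[0,n]$ both functions are increasing and concave, hence subadditive, and $x\le\ell(x)\lesssim L(x)$.

The best previous results have the form
$$\mathbb E\|\hat\mu-\mu\|^2\le\min_u\{C_*\|u-\mu\|^2+C\sigma^2\cdot\text{remainder}\}.$$
Such an inequality is *sharp* if $C_*=1$.

| Source | Comparators $u$ | $C_*$ | Remainder |
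|---|---|---|---|
| Bellec–Tsybakov [1] | $\mathbb R^n$; $r=1,2$; equispaced | $1$ | $L(k(u)+1)$ |
| Bellec [2], without knowing $\sigma$ | $K$; $r=1,2$; any design | $1$ | $L(k(u)+1)$ |
| Gao–Han–Zhang [3] | $K$; $r=1$ | a constant | $1+\ell(k(u))$ |
| Shen–Han–Han [4] | shape-constrained splines with $k$ knots; equispaced | $1+\delta$ | $C_\delta\,\ell(k)$ |

The papers [3, 4] show that the minimax risk over $K_k$ has order $\sigma^2\ell(k)$ for $r=1,2$. They also find, for unconstrained splines, a transition from $\log\log n$ to $\log n$ as the number of knots grows. Unimodal sequences are treated in [2, 3].

An inequality with $C_*>1$ gives no bound on the *minimax regret*
$$\operatorname{Reg}(\Theta)=\inf_{\hat\mu}\sup_{\mu\in\mathbb R^n}\Big\{\mathbb E\|\hat\mu-\mu\|^2-\min_{u\in\Theta}\|u-\mu\|^2\Big\},$$
which is the criterion studied in [1]. These results therefore leave $\operatorname{Reg}(K_k)/\sigma^2$ between $\ell(k)$ and $L(k)$. The trade-off between the two kinds of bound is noted in [4, §3.1].

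Section 3 of [3] poses two open problems:

1. Can their oracle inequality be made sharp? They suggest that this may be impossible for their estimator.
2. Can even their non-sharp inequality be achieved for arbitrary $\mu$ when $\sigma$ is unknown?

## 2. Results

Let $\rho=r$ if the design is equispaced, and $\rho=1$ otherwise. Define
$$\psi(k,s)=1+\ell(k)+L(\lfloor s/\rho\rfloor),\qquad \psi(u)=\psi(k(u),s(u)).$$
On $K$ we have $\psi(u)=1+\ell(k(u))$. The function $\psi$ is lower semicontinuous, so the minima below are attained. Minimizers are chosen measurably.

Throughout, $\lambda$ is any fixed number exceeding a threshold that depends only on $r$. Constants $c,C>0$ depend only on $r$ and, where an estimator is involved, on $\lambda$.

Say that $\hat\mu$ satisfies **SOI($\mathcal U$)** if, for every $\mu\in\mathbb R^n$ and $t>0$, with probability at least $1-e^{-t}$,
$$\|\hat\mu-\mu\|^2\le\min_{u\in\mathcal U}\big\{\|u-\mu\|^2+C\sigma^2\psi(u)\big\}+C\sigma^2t.\tag{1}$$
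Since $\psi\ge1$, integration then gives
$$\mathbb E\|\hat\mu-\mu\|^2\le\min_{u\in\mathcal U}\big\{\|u-\mu\|^2+C\sigma^2\psi(u)\big\}.\tag{2}$$

**Theorem 1 (main theorem).** Let $P(z)$ minimize $\|z-v\|^2+\lambda\sigma^2\psi(v)$ over $v\in\mathbb R^n$, up to an additive error $\sigma^2$. Set
$$g=P(y),\qquad f=P\big(y+\tfrac13(y-g)\big),\qquad\hat\mu=\tfrac12(f+g).$$
For every order and design, $\hat\mu$ satisfies SOI($\mathbb R^n$). For equispaced designs and fixed $r$, it can be computed in a number of operations polynomial in $n$.

Since $\psi(u)\le CL(k(u)+1)$, this implies both main theorems of [1], whose estimators aggregate exponentially many projections. For monotone or convex $u$, the logarithm becomes an iterated logarithm.

**Theorem 2 (penalized least squares is sharp).** Let $\phi:K\to\mathbb R$ be lower semicontinuous, with $\psi/2\le\phi\le2\psi$ and
$$\phi\big(\tfrac{u+v}2\big)\le\phi(u)+\phi(v).\tag{3}$$
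Let $g$ minimize $\|y-v\|^2+\lambda\sigma^2\phi(v)$ over $K$.

(a) The estimator $g$ satisfies SOI($K$).

(b) Let $r=1$. Suppose only that the $\xi_i$ are independent and centered and satisfy one of the moment conditions of [3]:

- $\max_i\mathbb E|\xi_i/\sigma|^{2+\delta}\le C_1$ for some $\delta>0$; or
- the $\xi_i$ are identically distributed and $\mathbb E(\xi_1/\sigma)^2\log(e+\xi_1^2/\sigma^2)\le C_1$.

Then $g$ satisfies (2) with $\mathcal U=K$. Here $C$ and the threshold for $\lambda$ also depend on $\delta$ and $C_1$.

By subadditivity of $\ell$, the choice $\phi=\psi$ is admissible. For $r=1$, so is the penalty equal to $1$ on constant sequences and to $\ell(k(v)+1)$ otherwise. That choice gives exactly the estimator of [3, Theorem 3.1], which answers the first question.

**Theorem 3 (unknown variance).** Let $\xi\sim N(0,\sigma^2I)$. Let $h$ be the projection of $y$ onto $K$, and put
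$$R=\|y-h\|,\qquad g\in\arg\min_{v\in K}\Big\{\|y-v\|^2+\frac{\lambda R^2}{n}\psi(v)\Big\},\qquad S=\|y-g\|.$$
Define
$$\tilde\mu=\begin{cases}h,&S^2\ge2R^2,\\ g+(1-R^2/S^2)(y-g),&S^2<2R^2.\end{cases}$$
This estimator does not use $\sigma$. It satisfies SOI($K$) for every $\sigma>0$, every order and every design.

This answers the second question for Gaussian noise, and does so with leading constant one.

**Theorem 4 (optimality).** Let the noise be $N(0,\sigma^2I)$ and the design equispaced. For $0\le s<k\le n-r$, put $\Theta(k,s)=\{u:k(u)\le k,\ s(u)\le s\}$. Then
$$c\sigma^2\psi(k,s)\le\inf_{\hat\mu}\sup_{\mu\in\Theta(k,s)}\mathbb E\|\hat\mu-\mu\|^2\le\operatorname{Reg}(\Theta(k,s))\le C\sigma^2\psi(k,s).$$
The same bounds with $s=0$ hold for $K_k$. In particular,
$$\operatorname{Reg}(K_k)\asymp\sigma^2k\log\log(16n/k).$$

Thus the logarithmic term enters exactly at $r$ sign changes, whatever the number of knots. For example, S-shaped piecewise linear sequences ($r=2$, $s=1$) still have the iterated-logarithm rate.

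We do not optimize constants, and we do not address the rates over bounded-variation classes that [2, 3] also obtain.

**Ideas used from elsewhere.** Gaining curvature from a second, averaged fit goes back to Audibert's star algorithm [5]; see also [7] and the midpoint estimator of [8]. The estimator in Theorem 1 is a penalized form of two-step greedy $Q$-aggregation [6]. Splitting at the comparator's knots is used in [2]. Dyadic scales anchored at endpoints appear in the upper and lower bounds of [3, 4]. The correction in Theorem 3 has the form of James–Stein shrinkage.

In the proofs we rescale to $\sigma=1$ and fix a deterministic comparator $u$, for example the minimizer in (1). We write
$$\mathcal E(v):=\|v-\mu\|^2-\|u-\mu\|^2=\|y-v\|^2-\|y-u\|^2+2\langle\xi,v-u\rangle.\tag{4}$$

## 3. Sequences with few sign changes

Let $B$ be an interval of indices. For $w\in\mathbb R^B$, the vector $Dw$ uses only windows inside $B$. Let $K_B=\{w:Dw\ge0\}$, and let $\mathcal W_B$ be the set of $w$ for which $Dw$ has fewer than $\rho$ sign changes.

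If a sequence has $a$ sign changes, its difference sequence has at least $a-1$. Divided differences of each order are positive multiples of the differences of those of the previous order. Consequently:

**(M)** Every $w\in K_B$ consists of at most $r$ monotone pieces, and every $w\in\mathcal W_B$ of at most $2r-1$. Here consecutive pieces share an endpoint.

The next lemma shows that vectors in $\mathcal W_B$ can concentrate only near a few fixed indices.

**Lemma 5.** There is a set of *anchors* $\mathcal A_B\subset B$, containing the endpoints of $B$, with $|\mathcal A_B|\le C\log(e|B|)$ and the following property. With $d_i=1+\operatorname{dist}(i,\mathcal A_B)$,
$$d_iw_i^2\le C\|w\|^2\qquad(w\in\mathcal W_B,\ i\in B).$$
For equispaced designs, the endpoints alone suffice.

*Proof for equispaced designs ($\rho=r$).* We first show that deleting a design point cannot increase the number of sign changes of $Dw$. This is clear for an endpoint. For an interior point, use the identity
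$$[z_0,\dots,\widehat{z_a},\dots,z_{r+1}]w=\theta\,[z_0,\dots,z_r]w+(1-\theta)[z_1,\dots,z_{r+1}]w,\qquad\theta=\frac{z_a-z_0}{z_{r+1}-z_0},$$
where the hat denotes omission. It shows that the new $j$-th divided difference is a convex combination of the old $j$-th and $(j+1)$-th. The new sequence therefore samples the piecewise linear interpolant of the old one in order, so it has no more sign changes.

Take $x_i=i$ and $h=\lfloor(d_i-1)/(2r)\rfloor$. If $h=0$, the claim is trivial. Otherwise put $t_0=i$. For $a=1,\dots,r$, choose $t_a>i$ and $t_{-a}<i$ at distances from $i$ in $((2a-1)h,2ah]$, with $|w_{t_{\pm a}}|\le\|w\|/\sqrt h$. This is possible because each choice has $h$ candidates. The mutual distances of these $2r+1$ points lie in $[h,4rh]$.

These points have $r+1$ consecutive divided differences of order $r$, each of the form
$$\sum_a\frac{w_{t_a}}{\prod_{a'\ne a}(t_a-t_{a'})}.$$
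Each contains a term with $a=0$. That term has modulus at least $|w_i|(4rh)^{-r}$, and its sign alternates from one divided difference to the next. The other terms total at most $rh^{-r}\|w\|/\sqrt h$ in modulus.

If $|w_i|>r(4r)^r\|w\|/\sqrt h$, we would get $r$ sign changes, a contradiction. Since $d_i\le4rh$, the claim follows.

*Proof for other designs ($\rho=1$).* Here $\mathcal W_B=K_B\cup(-K_B)$. For $m\ge1$ let
$$F_m^\pm=\{i:\text{ some }w\in K_B\text{ has }w_i=\pm1\text{ and }\|w\|^2\le m\}.$$
Put $\eta=1/(4r)$. Suppose that $i_1,\dots,i_p\in F_m^+$ have mutual distances at least $m/\eta^2$, with corresponding vectors $w^1,\dots,w^p$. We claim that $p<(r+2)(4r+1)$.

The set $\{i:|w^a_i|>\eta\}$ has fewer than $m/\eta^2$ elements. By (M), it is a union of at most $2r$ intervals. It therefore contains at most $2r$ of the chosen points.

Join distinct $a,a'$ if $|w^a_{i_{a'}}|>\eta$ or $|w^{a'}_{i_a}|>\eta$. This graph has average degree at most $4r$. By Turán's theorem it has an independent set of size at least $p/(4r+1)$.

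If the claim fails, we can thus relabel so that $i_1<\dots<i_{r+2}$ are independent. The vector $w=\sum_{a\le r+2,\ a\text{ odd}}w^a$ belongs to the convex cone $K_B$. It satisfies
$$w_{i_a}\ge1-r\eta=\tfrac34\quad(a\text{ odd}),\qquad w_{i_a}\le(r+1)\eta\le\tfrac12\quad(a\text{ even}).$$
So it has at least $r+1$ monotone pieces, contradicting (M). This proves the claim. The same argument applies to $F_m^-$.

Let $\mathcal A_B$ consist of the endpoints and a maximal $(m/\eta^2)$-separated subset of each $F_m^\pm$, for $m=1,2,4,\dots\le2|B|$. To check the inequality, we may assume $w\in K_B$ and $|w_i|=1$. It is trivial if $\|w\|^2\ge|B|$. Otherwise choose a dyadic $m\in[\|w\|^2,2\|w\|^2]$. Then $i\in F_m^+\cup F_m^-$, so $d_i\le1+m/\eta^2\le C\|w\|^2$. ∎

Partition $B$ into *cells* as follows. Each anchor is a singleton cell. For $a\ge1$, the cells of level $a$ are the maximal intervals on which $2^a\le d_i<2^{a+1}$.

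Between consecutive anchors there are at most two cells of level $a$. Each has length $2^a$, except that the central cell may have any length up to $2^{a+1}$. Hence $B$ has at most $C\log^2(e|B|)$ cells.

**Lemma 6.** For $w\in\mathcal W_B$, put $c_J(w)=\sqrt{|J|}\max_{i\in J}|w_i|$. Then
$$\sum_{\text{cells }J}c_J(w)^2\le C\|w\|^2.$$

*Proof.* The anchors contribute at most $\|w\|^2$.

Enlarge each cell $J$ of level $a\ge1$ by $2^{a-1}$ indices on both sides, and call the result $J^*$. It lies in the closed interval between the neighboring anchors, and $2^{a-1}\le d_i<2^{a+2}$ on it. Each index therefore lies in at most 12 enlarged cells.

If $w$ is monotone on $J^*$, then $|w|\ge\max_J|w|$ throughout one of the two added intervals. Thus $c_J(w)^2\le4\sum_{i\in J^*}w_i^2$, and these cells contribute at most $48\|w\|^2$.

By (M), there are at most $12(2r-2)$ other cells. For each of them, $|J|\le2d_i$ on $J$, so Lemma 5 gives $c_J(w)^2\le C\|w\|^2$. ∎

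For a cell $J$ define
$$M_J=|J|^{-1/2}\max_{j\in J}\Big|\sum_{i\in J,\ i\le j}\xi_i\Big|.$$
By (M), the total variation of $w\in\mathcal W_B$ on $J$ is at most $2(2r-1)\max_J|w|$. Summation by parts gives
$$\Big|\sum_{i\in J}\xi_iw_i\Big|\le4r\,M_J\,c_J(w).\tag{5}$$

## 4. A uniform noise bound

**Proposition 7.** There is $A=A(r)\ge1$ such that, for every fixed $u\in\mathbb R^n$ and $t>0$, the following both hold with probability at least $1-e^{-t}$:
$$\langle\xi,v-u\rangle^2\le A\|v-u\|^2\big(\psi(v)+\psi(u)+t\big)\qquad\text{for all }v\in\mathbb R^n,\tag{6}$$
$$\langle\xi,v-u\rangle^2\le A\|v-u\|^2\big(\sqrt{n\psi(u)}+t\big)\qquad\text{for all }v\in K.\tag{7}$$

*Proof.* **A deterministic family of decompositions.** For $T\subset\{1,\dots,n-1\}$, cut between $i$ and $i+1$ whenever $i\in T$ or $i$ is a knot of $u$. This gives $b\le1+k(u)+|T|$ blocks. Partition each block into cells. Since $\log^2(ex)$ is concave on $[1,\infty)$, the total number $N$ of cells satisfies
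$$N\le Cb\log^2(16n/b)\le C\sqrt{nb}.\tag{8}$$

Removing a set $\mathcal S$ of cells from the blocks leaves at most $b+|\mathcal S|$ intervals. Let $\Pi$ be the orthogonal projection onto the vectors that vanish on the cells of $\mathcal S$ and are polynomials in $x_i$ of degree less than $r$ on each remaining interval. Define
$$Q_{T,\mathcal S}=\|\Pi\xi\|^2+\sum_{J\in\mathcal S}M_J^2.$$

The terms in this sum are independent. Doob's exponential maximal inequality gives $\mathbb P(M_J>x)\le2e^{-x^2/2}$, so $\mathbb Ee^{M_J^2/4}\le3$. With an independent standard Gaussian vector $G$,
$$\mathbb Ee^{\|\Pi\xi\|^2/4}=\mathbb Ee^{\langle\Pi G,\xi\rangle/\sqrt2}\le\mathbb Ee^{\|\Pi G\|^2/4}\le2^{r(b+|\mathcal S|)/2}.$$
Consequently,
$$\mathbb Ee^{Q_{T,\mathcal S}/4}\le e^{C(b+|\mathcal S|)}.\tag{9}$$

**The decomposition for a given $v$.** Put $w=v-u$, $k=k(v)$ and $j=\lfloor s(v)/\rho\rfloor$. Locate each sign change of $Dv$ at the first nonzero entry having the new sign. Let $T$ consist of the locations of sign changes number $\rho,2\rho,\dots,j\rho$.

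A window inside a block cannot start at a point of $T$ or at a knot of $u$. Hence $Dw=Dv$ on such windows, and $w|_B\in\mathcal W_B$ for every block $B$.

Let $\mathcal S$ be any set of cells covering the knots of $v$. At most $k$ cells are needed. On each remaining interval, $w$ is a polynomial of degree less than $r$. By (5), Lemma 6 and Cauchy–Schwarz,
$$\langle\xi,w\rangle^2\le C\|w\|^2Q_{T,\mathcal S}.\tag{10}$$

**Counting.** Fix $k,j$ and put $m=\min(n,1+k(u)+k+j)$. There are at most $e^{L(j)}$ choices of $T$. Since $x\log^2(16n/x)$ increases on $(0,n]$, (8) gives $N\le Cm/\theta$, where $\theta=\log^{-2}(16n/m)<1$. The number of choices of $\mathcal S$ with $|\mathcal S|\le k$ is therefore at most
$$\sum_{a\le k}\binom Na\le\theta^{-k}(1+\theta)^N\le e^{2\ell(k)+Cm}.$$

By (9) and a union bound, outside an event of probability $\frac18e^{-t-k-j}$, all these choices satisfy
$$Q_{T,\mathcal S}\le C\big(1+k(u)+\ell(k)+L(j)+t\big).$$
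Summing over $k,j\ge0$ and using (10) proves (6), with failure probability at most $e^{-t}/2$.

For $v\in K$, take $T=\emptyset$ and let $\mathcal S$ contain all cells. By (8) and (9), this single variable satisfies $Q_{T,\mathcal S}\le C(\sqrt{n(k(u)+1)}+t)$, with failure probability at most $e^{-t}/2$. Since $k(u)+1\le\psi(u)$, (7) follows. ∎

From now on, assume $\lambda\ge2^{16}A$.

## 5. Proof of Theorem 1

Write $F(v)=\|y-v\|^2$ and $p=\lambda\psi$. For $z=\frac43y-\frac13g$,
$$\|z-v\|^2=\tfrac43F(v)-\tfrac13\|v-g\|^2+\text{a term independent of }v.$$
The definitions of $g$ and $f$ therefore give
$$F(g)\le F(u)+p(u)-p(g)+1,$$
$$F(f)\le F(u)-\tfrac14\|u-g\|^2+\tfrac14\|f-g\|^2+\tfrac34\big(p(u)-p(f)+1\big).$$
Substituting into the identity $F(\hat\mu)=\frac12F(f)+\frac12F(g)-\frac14\|f-g\|^2$ yields
$$F(\hat\mu)-F(u)\le1+p(u)-\tfrac18\big(\|g-u\|^2+\|f-g\|^2\big)-\tfrac38\big(p(f)+p(g)\big).$$
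Also $\|g-u\|^2+\|f-u\|^2\le3(\|g-u\|^2+\|f-g\|^2)$. By (4),
$$\mathcal E(\hat\mu)\le1+p(u)+\sum_{v=f,g}\Big[\langle\xi,v-u\rangle-\tfrac1{24}\|v-u\|^2-\tfrac38p(v)\Big].$$
On the event (6), each bracket is at most
$$6A\big(\psi(v)+\psi(u)+t\big)-\tfrac38\lambda\psi(v)\le6A(\psi(u)+t).$$
This proves (1).

**Computation.** For an equispaced design, normalize $D$ to be the $r$-th forward difference. Let $v^*$ be an exact minimizer for input $z$. Comparison with $v=z$ gives $\|z-v^*\|^2\le\lambda\psi(z)\le Cn$.

The map $v\mapsto(v_1,\dots,v_r,Dv)$ has an integer triangular matrix with unit diagonal. Its inverse has integer entries of size $O(n^{r-1})$. Round the coordinates $(v^*_1,\dots,v^*_r,Dv^*)$ toward zero to multiples of $\varepsilon=cn^{-r-1}$. This gives $v'\in(\varepsilon\mathbb Z)^n$ with
$$\psi(v')\le\psi(v^*),\qquad\|v'-v^*\|\le C\varepsilon n^{r+1/2}.$$
For small $c$, the objective increases by at most $1$.

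It thus suffices to minimize over lattice vectors with $|v_i-z_i|\le C\sqrt n$. Each coordinate has $O(n^{r+3/2})$ possible values.

Use dynamic programming from left to right. A state records the position, the last $r$ values, the numbers of knots and sign changes so far, and the last nonzero sign of $Dv$. For each state keep the smallest accumulated squared error, and add $\lambda\psi(k,s)$ at the end. The numbers of states and transitions are polynomial in $n$. ∎

## 6. Proof of Theorem 2

**Lemma 8.** Suppose that $\phi$ satisfies (3), $\theta\ge0$, and $g$ minimizes $F+\theta\phi$ over $K$. Then for $u\in K$,
$$\mathcal E(g)\le2\langle\xi,g-u\rangle-\tfrac14\|g-u\|^2-\tfrac\theta2\phi(g)+\tfrac{3\theta}2\phi(u).$$

*Proof.* Comparing $g$ with $(g+u)/2\in K$ gives
$$F(g)+\theta\phi(g)\le\tfrac12F(g)+\tfrac12F(u)-\tfrac14\|g-u\|^2+\theta\phi(g)+\theta\phi(u).$$
Hence $F(g)-F(u)\le-\frac12\|g-u\|^2+2\theta\phi(u)$. Comparing $g$ with $u$ gives $F(g)-F(u)\le\theta\phi(u)-\theta\phi(g)$. Average these two inequalities and use (4). ∎

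**Part (a).** On the event (6), Lemma 8 with $\theta=\lambda$ gives
$$\mathcal E(g)\le4A\big(\psi(g)+\psi(u)+t\big)-\tfrac\lambda4\psi(g)+3\lambda\psi(u)\le C(\psi(u)+t).$$

**Part (b).** By the same calculation, it suffices to prove (6) almost surely, with a new constant $A$ and with $t$ replaced by a nonnegative random variable of mean at most $C\psi(u)$.

For $r=1$ the design plays no role, so take it equispaced. Use the $b=k(u)+1$ constant pieces of $u$ as blocks, with their endpoints as anchors. Each block has at most three cells with length in any range $[2^a,2^{a+1})$. Put
$$\tau^2=C_2\log\log(16n/b),\qquad Y^2=\sum_J(M_J-\tau)_+^2.$$

*Step 1: $\mathbb EY^2\le Cb$ for a large enough constant $C_2$.* Either moment condition gives $\max_i\mathbb E\xi_i^2\le C$ and $\sum_{a\ge0}\nu_a\le C$, where
$$\nu_a=\max_i\mathbb E\big[\xi_i^2\mathbf 1\{|\xi_i|>2^{a/4}\}\big].$$
On a cell with length in $[2^a,2^{a+1})$, split each $\xi_i$ according to whether $|\xi_i|\le2^{a/4}$, and center both parts. Then $M_J\le M_J'+M_J''$, where $M_J'$ is formed from the bounded parts and $M_J''$ from the others.

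Doob's $L^2$ inequality gives $\mathbb E(M_J'')^2\le4\nu_a$. Bernstein's maximal inequality gives
$$\mathbb P(M_J'>x)\le2e^{-cx^2}+2e^{-cx2^{a/4}}.$$
Therefore $\mathbb E(M_J-\tau)_+^2\le C(e^{-c\tau^2}+2^{-a/2}+\nu_a)$. Summing over cells and using (8), we get $\mathbb EY^2\le CNe^{-c\tau^2}+Cb\le Cb$.

*Step 2: a deterministic bound.* Let $v\in K$, $w=v-u$ and $m=\min(N,k(v)+b)$. We claim that
$$\sum_Jc_J(w)\le C\sqrt m\,\|w\|.$$
With $N$ in place of $m$, this follows from Lemma 6 and Cauchy–Schwarz. In the same way, the cells containing knots of $v$ contribute at most $C\sqrt{k(v)}\|w\|$. The other cells form at most $k(v)+b$ intervals $I$, each inside a block, on which $w$ is constant. On each of them $\sum_{J\subset I}\sqrt{|J|}\le C\sqrt{|I|}$, so Cauchy–Schwarz proves the claim.

By (5), the claim and Lemma 6,
$$|\langle\xi,w\rangle|\le C\|w\|(\tau\sqrt m+Y).$$
By (8), $n/b\le C(n/m)^2$, so $\tau^2m\le C\ell(m)$.

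If $u$ and $v$ are not both constant, then $m\le2(k(u)+k(v))$, and hence $\ell(m)\le2(\psi(u)+\psi(v))$. If both are constant, then $\langle\xi,w\rangle^2=n\bar\xi^2\|w\|^2$, where $\bar\xi$ is the average of the $\xi_i$.

Thus (6) holds for all $v\in K$ with $t$ replaced by $Y^2+n\bar\xi^2$. This variable has mean at most $Cb\le C\psi(u)$. ∎

## 7. Proof of Theorem 3

The estimator is scale equivariant, so we may take $\sigma=1$. Fix $u\in K$ and $t>0$, and put
$$\Psi=\psi(u)+t,\quad\theta=\lambda R^2/n,\quad\Delta=S^2-R^2,\quad U=\|y-u\|^2-R^2,\quad d=\|g-u\|.$$
The projection inequality and the definition of $g$ give
$$\|g-h\|^2\le\Delta,\qquad\|u-h\|^2\le U,\qquad\Delta+\theta\psi(g)\le U+\theta\psi(u).\tag{11}$$
By (4), $\mathcal E(h)=-U+2\langle\xi,h-u\rangle\le\|\xi\|^2$.

When $S^2<2R^2$, put $\epsilon=\Delta/S^2<1/2$. Then
$$\|y-\tilde\mu\|^2=R^2-(1-\epsilon)\Delta,\qquad\|\tilde\mu-h\|\le\epsilon S+\sqrt\Delta\le2\sqrt\Delta.$$
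Consequently, in this case,
$$\mathcal E(\tilde\mu)\le-\tfrac12\Delta-U+2\langle\xi,\tilde\mu-u\rangle\le\mathcal E(h)-\tfrac12\Delta+4\|\xi\|\sqrt\Delta.\tag{12}$$

In both branches of the definition, therefore, $\mathcal E(\tilde\mu)\le9\|\xi\|^2$. Since $\mathbb P(\|\xi\|^2>2n+3t)\le e^{-t}$, this proves the theorem when $\Psi\ge c_0n$, for any fixed $c_0>0$.

Assume now that $\Psi<c_0n$, where $c_0\le\min(1/16,1/(2\lambda))$. With probability at least $1-5e^{-t}$, we have (6), (7) and
$$\|\xi\|\le2\sqrt n,\qquad\|y-u\|^2\ge n/2,\qquad|\langle\xi,\mu-u\rangle|\le\sqrt{2t}\,\|\mu-u\|.$$
The middle bound uses the fact that a noncentral $\chi_n^2$ variable stochastically dominates a central one, together with $\mathbb P(\chi^2_n<n/2)\le e^{-n/16}$.

On this event, with $Z=C(n\Psi)^{1/4}$,
$$|\langle\xi,v-u\rangle|\le Z\|v-u\|\qquad(v\in K\cup\{\mu\}).\tag{13}$$
Choose $c_0$ small enough that $Z\le\sqrt n/12$. Then
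$$U\ge n/9\quad\Longrightarrow\quad\mathcal E(h)\le-U+2Z\sqrt U\le-U/2.\tag{14}$$
We show that $\mathcal E(\tilde\mu)\le C\Psi$ in each of four cases.

**Case 1: $S^2\ge2R^2$.** Here $\Delta\ge R^2$ and $\theta\psi(u)\le R^2/2$. By (11), $U\ge R^2/2$, so $3U\ge U+R^2\ge n/2$. By (14), $\mathcal E(\tilde\mu)=\mathcal E(h)\le0$.

In the remaining cases $S^2<2R^2$.

**Case 2: $R\le\sqrt n/64$.** Then $U\ge n/4$ and $\sqrt\Delta\le R$. By (12) and (14),
$$\mathcal E(\tilde\mu)\le-n/8+8\sqrt n\,R\le0.$$

In the last two cases $R>\sqrt n/64$, so $\theta\ge16A$. By (6),
$$2\langle\xi,g-u\rangle\le d^2/8+8A(\psi(g)+\Psi).\tag{15}$$

**Case 3: $S\ge16\sqrt n$.** Now $2\epsilon\langle\xi,y-g\rangle\le\epsilon S^2/4=\Delta/4$. The first inequality in (12) gives
$$\mathcal E(\tilde\mu)\le-\Delta/4-U+2\langle\xi,g-u\rangle.$$
By (11), $d^2\le2\Delta+2U$ and $8A\psi(g)\le8A\psi(u)+U/2$. Substituting (15) gives $\mathcal E(\tilde\mu)\le16A\Psi$.

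**Case 4: $S<16\sqrt n$.** Then $16A\le\theta\le256\lambda$. Lemma 8 and (15) give
$$\mathcal E(g)\le-d^2/8+C\Psi.\tag{16}$$
Put $\alpha=g-\mu$ and $\beta=h-\mu$, so that $\Delta=\|\alpha\|^2-\|\beta\|^2+2\langle\xi,\beta-\alpha\rangle$. Expanding the square and using $\epsilon^2S^2=\epsilon\Delta$, we obtain
$$\mathcal E(\tilde\mu)=\mathcal E(g)+\epsilon X,$$
where
$$X=2\langle\xi,\alpha\rangle-2\|\alpha\|^2+\Delta=2\langle\xi,\beta\rangle-\|\alpha\|^2-\|\beta\|^2.\tag{17}$$
Since $\|u-\mu\|\le d+\|\alpha\|$, (13) gives
$$|\langle\xi,\alpha\rangle|\le Z(2d+\|\alpha\|),\qquad|\langle\xi,\beta\rangle|\le Z(2d+2\|\alpha\|+\|\beta\|).$$
It follows that
$$X\le4Zd+5Z^2-(\|\alpha\|-2Z)^2.$$

If $X\le0$ or $d\ge40Z$, then $\epsilon X\le d^2/8$.

Otherwise $X\le165Z^2$ and $\|\alpha\|\le15Z$. The first expression in (17) then gives $\Delta\le CZ^2$. As $S>\sqrt n/64$, we get $\epsilon\le CZ^2/n$, so $\epsilon X\le CZ^4/n\le C\Psi$.

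In either situation, (16) gives $\mathcal E(\tilde\mu)\le C\Psi$. Replacing $t$ by $t+\log5$ finishes the proof. ∎

**Remark (the form of Theorem 3 is necessary).** Suppose that an estimator not depending on $\sigma$ satisfies (2) for all $\sigma>0$. A measurable map is approximately continuous almost everywhere. Letting $\sigma\to0$ at such a point $z$, Fatou's lemma gives $\|\hat\mu(z)-z\|\le\operatorname{dist}(z,\mathcal U)$.

For $\mathcal U=\mathbb R^n$ this forces $\hat\mu(y)=y$ almost everywhere, so Theorem 1 needs $\sigma$. For $\mathcal U=K$, an estimator with values in $K$ must equal $h$ almost everywhere. When $r=1$ and $\mu=0$, the risk of $h$ is $\sigma^2\sum_{i\le n}1/i$ (see [2]), which violates (2) for large $n$. So the estimator must be allowed to leave $K$.

## 8. Proof of Theorem 4

The upper bound follows from Theorem 1, and the minimax risk never exceeds the minimax regret. It remains to prove the lower bound.

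**A product bound.** Split the indices into $b$ consecutive blocks, each of length at least $m=\lfloor n/b\rfloor$. Suppose that each block supports $M\ge2$ vectors with norms at most $1$ and mutual distances at least $1$. Pick one uniformly and independently in each block. Let $\mu$ be a fixed vector $u^0$ plus $\gamma$ times their sum, where $\gamma^2=\frac12\log M$.

In one block, let $\Lambda_1,\dots,\Lambda_M$ be the likelihood ratios with respect to the mean $u^0$. Any rule identifies the chosen vector with probability at most
$$\frac1M\mathbb E_{u^0}\max_a\Lambda_a\le\frac1M\Big(\sum_a\mathbb E_{u^0}\Lambda_a^2\Big)^{1/2}\le\big(e^{\gamma^2}/M\big)^{1/2}\le2^{-1/4}.$$
Applying this to the nearest-neighbor rule shows that the Bayes risk in that block is at least $(1-2^{-1/4})\gamma^2/4$. The blocks are independent, so
$$\text{total Bayes risk}\ \ge\ c\,b\log M.\tag{18}$$

**The term $\ell(k)$.** Take $b=\lceil k/(r+1)\rceil$. For $1\le h\le m$, let $\varphi_h$ be the unit vector supported on the last $h$ indices of a block, with entries proportional to
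$$\binom{a+r-2}{r-1},\qquad a=1,\dots,h.$$
The entries with $a\ge h/2$ are at least $2^{1-r}$ times the largest, so $\|\varphi_h\|_\infty\le C/\sqrt h$. Hence $\langle\varphi_h,\varphi_{h'}\rangle\le C\sqrt{h/h'}\le1/2$ whenever $h'\ge qh$, for a suitable integer $q=q(r)\ge2$.

Use the vectors $0,\varphi_1,\varphi_q,\varphi_{q^2},\dots$. Their mutual distances are at least $1$. Their number is $M=2+\lfloor\log_qm\rfloor$, so $\log M\ge c\log\log(16n/b)$.

Up to the right end of its block, $\varphi_h$ is a positive multiple of the $r$-fold cumulative sum of a point mass. Apart from windows crossing that end, $D\varphi_h$ therefore has at most one nonzero entry, and that entry is positive.

At most $r(b-1)$ windows cross block boundaries. Choose $u^0$ so that $Du^0$ is a sufficiently large positive constant on these windows and zero elsewhere. Every vector in the support of the prior then lies in $K$ and has at most $b+r(b-1)\le k$ knots. By (18), the minimax risk over $K_k\subset\Theta(k,s)$ is at least $c\ell(b)\ge c'(1+\ell(k))$.

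**The term $L(j)$, where $j=\lfloor s/r\rfloor\ge1$.** Take $b=\lfloor(s+1)/(r+1)\rfloor$, so that $j/4\le b\le j$. Let $u^0=0$. In each block use the zero vector and $m$ coordinate vectors.

A coordinate vector has at most $r+1$ knots. Every vector in the support of the prior therefore has at most $b(r+1)\le s+1\le k$ knots, and hence at most $s$ sign changes. By (18), the minimax risk over $\Theta(k,s)$ is at least $cb\log(m+1)\ge c'L(j)$.

Taking the larger of the two lower bounds proves the theorem. ∎

**Remark (the threshold depends on the design).** Let $x_a=-q^{-a}$. For $r\le i\le n$, the sequence
$$v^i_a=\mathbf 1\{a\ge i\}\prod_{j=1}^{r-1}(1-x_a/x_{i-j})$$
has at most one knot. As $q\to\infty$, the vector $v^i-v^{i+1}$ tends to the $i$-th coordinate vector. For large $q$, the cone $\Theta(2,1)$ thus contains $n-r$ nearly orthonormal vectors. By (18), its minimax risk is at least $c\sigma^2\log(n-r+1)$. So a single sign change can cost a full logarithm, and the threshold $\rho=1$ cannot be raised uniformly over designs.
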